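\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{On a polar symmetry problem of Ruskey and Weston}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Venn diagram with $n$ curves is polar symmetric if, when drawn on the sphere, it is preserved both by a rotation of order $n$ about the poles and by a half-turn exchanging them. Such diagrams require $n$ to be prime and were known only for $n\le7$. Ruskey and Weston asked for one with $11$ curves. We construct one for every prime $n$. Its curves are convex and congruent, and all but an exponentially small fraction of its intersection points are simple crossings. For $n=11$ and $n=13$ we also give examples in which every crossing is simple. The main tool is a Greene--Kleitman core enlarged by frozen letters, resembling a device which McConville, Sagan, and Smyth used to decompose the lattices of ideals of fences.
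\end{abstract}

\section{Basic definitions and background}

This paper is about Venn diagrams having two kinds of symmetry at once. An {\em $n$-Venn diagram} is a family of $n$ simple closed curves in the plane, meeting in finitely many points, with the following property: for each subfamily, the set of points inside its curves and outside all the others is nonempty and connected. An intersection point is a {\em simple crossing} if exactly two curves pass through it and they cross there. The diagram is {\em simple} if all its intersection points are of this kind.

Identify the plane with the complex numbers. An $n$-Venn diagram is {\em symmetric} if its curves are permuted cyclically by $\zeta\mapsto e^{2\pi i/n}\zeta$. It is {\em polar symmetric} if they are also permuted by $\zeta\mapsto1/\zeta$. On the Riemann sphere the second map is a half-turn about an axis through the equator. So a polar symmetric diagram looks the same after being turned inside out.

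Henderson~\cite{hen} observed that a symmetric $n$-Venn diagram with $n\ge2$ can exist only if $n$ is prime; see also Wagon and Webb~\cite{WW}. Griggs, Killian, and Savage~\cite{GKS} constructed one for every prime from a chain decomposition of the Boolean algebra. Their diagrams have few intersection points compared with the $2^n-2$ of a simple diagram. Killian, Ruskey, Savage, and Weston~\cite{KRSW} raised the number to about $2^{n-1}$. Simple symmetric diagrams were found by computer for $n=11,13$ by Mamakani and Ruskey~\cite{MR12,MR14}, and for $n=17,19,23$ by Dzoba~\cite{dzo}.

Much less is known about polar symmetry. The classical diagrams with two and three circles can be drawn so as to have it. So can Gr\"unbaum's diagram of five ellipses~\cite{gru}, and Edwards~\cite{edw} gave examples with seven curves. Ruskey and Weston~\cite{RW11} constructed spherical diagrams with an involutory symmetry for arbitrary $n$, but without the rotation of order $n$. The following appears among the open problems in their survey.

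\begin{prob}[\cite{RW}]
\label{prob}
Find a polar symmetric $11$-Venn diagram.
\end{prob}

Mamakani and Ruskey~\cite{MR12} noted that no example was known. They also proved that the class of diagrams covered by their search contains none for any $n>7$. Our main result solves the problem and determines all $n$ for which a polar symmetric diagram exists. In it, $\phi=(1+\sqrt5)/2$.

\begin{thm}
\label{main}
For every prime $n$ there is a polar symmetric $n$-Venn diagram whose curves are convex and congruent. It has at least $2^n-2n^2\phi^n$ simple crossings and at most $n^2\phi^n$ other intersection points.
\end{thm}

For the first two new primes we can remove the other intersection points entirely. We do not prove this for larger primes.

\begin{thm}
\label{simple}
For $n=11$ and $n=13$ there is a simple polar symmetric $n$-Venn diagram whose curves are convex and congruent.
\end{thm}

We now describe the method. Greene and Kleitman~\cite{GK} match the zeros and ones of a binary word like parentheses, and collect the words having the same set of matched pairs, or {\em core}. McConville, Sagan, and Smyth~\cite{MSS}, building on work of Gansner~\cite{gan}, adapted this to ideals of fences. They added a few unmatched {\em frozen} letters to the core, which moves some classes off center but makes them respect a constraint that the matching ignores. Our construction is similar, with a different constraint. We start from the adjacent matched pairs, which carry the same information as the block code of~\cite{GKS}. A half-turn maps many of the resulting classes to themselves, so no union of classes is a fundamental domain. Freezing one or two letters in the middle of blocks of odd length repairs this. The real work is to choose these letters so that the smaller classes still fit together in the plane.

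Here is an outline of what follows. Section~\ref{tours} turns certain sequences of maximal chains into diagrams. Section~\ref{boxes} shows how to build such sequences from products of chains. In Section~\ref{cores} we define our cores and prove Theorem~\ref{main}. Theorem~\ref{simple} is proved in Section~\ref{small}, and the last section poses two questions.

\section{Tours of the Boolean algebra}
\label{tours}

For $n=2$ and small $\eta>0$, the polar curves $r=\exp(\pm\eta\cos\omega)$ satisfy Theorem~\ref{main}. So from now on $n$ is an odd prime.

We write $\bbZ_n=\{1,\ldots,n\}$ and identify a subset of $\bbZ_n$ with its binary word $w=w_1\ldots w_n$. Words are ordered by inclusion, and the {\em rank} of a word is its number of ones. The words $0^n$ and $1^n$ are {\em trivial}. A maximal chain will be written as the permutation listing the positions in the order in which they become ones. Its words are then the prefixes of that permutation, considered as sets.

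A {\em rotation} shifts the positions cyclically. For $z\in\bbZ_n$, the {\em half-turn} $\theta_z$ is given by
$$
(\theta_zw)_i=1-w_{2z-i}.
$$
It reverses the order on words and takes the chain $\pi_1\ldots\pi_n$ to $(2z-\pi_n)\ldots(2z-\pi_1)$. The rotations and half-turns form a dihedral group $\Gamma$ of order $2n$. This group acts freely on the nontrivial words: rotations have no fixed word since $n$ is prime, and half-turns change the rank since $n$ is odd.

Consider a step from a chain $C$ to a chain $C'$. The words of $C'-C$ {\em enter} and those of $C-C'$ {\em leave}. The step is a {\em swap} if exactly one word enters, which means that two adjacent letters of the permutation are exchanged. Any other step is a {\em jump}. A {\em tour} is a cyclic sequence $(C_i)_{i\in\bbZ_N}$ of maximal chains in which every nontrivial word enters exactly once. Call it {\em dihedral} if $n$ divides $N$ and there are a rotation $\rho\neq1$ and a half-turn $\theta$ such that
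\begin{equation}
\label{dihedral}
C_{i+N/n}=\rho C_i\quad\text{and}\quad C_{-i}=\theta C_i\quad\text{for all $i$.}
\end{equation}

The next lemma is an equivariant form of the description of convex diagrams due to Bultena, Gr\"unbaum, and Ruskey~\cite{BGR}.

\begin{lem}
\label{draw}
A dihedral tour yields a polar symmetric $n$-Venn diagram with convex congruent curves. Each swap contributes one simple crossing, and each jump contributes at most $n/2$ intersection points.
\end{lem}

\begin{proof}
For each $e\in\bbZ_n$ we define a height $f_e(\omega)$ depending on an angle $\omega$. At $\omega=2\pi i/N$, the $j$th letter of $C_i$ has height $(n+1)/2-j$.

The words common to $C_i$ and $C_{i+1}$ cut both permutations into intervals, and corresponding intervals contain the same letters. At the angle midway between these chains, give all letters of an interval the average $c$ of their heights. To interpolate, fix a smooth increasing bijection $\psi$ of $[0,1]$ whose first two derivatives vanish at both ends. Between the midway angle and either neighboring chain, where $e$ has height $h$, put $f_e=c+(h-c)\psi(t)$. Here $t$ is the distance from the midway angle, rescaled to lie in $[0,1]$. Each $f_e$ is then twice continuously differentiable.

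Let curve $e$ be $r=\exp(\eta f_e(\omega))$. Its curvature has the sign of $1+\eta^2(f_e')^2-\eta f_e''$, so it is convex for small $\eta>0$. Curves meet only at midway angles, with one point for each interval having at least two letters. This gives the statements about swaps and jumps.

Along a ray which is not at a midway angle, the gap between the $j$th and $(j+1)$st curves from the outside belongs to the word of rank $j$ in the nearest chain. This gap stays open at a midway angle exactly when the word lies in both neighboring chains. The chains containing a given nontrivial word form a nonempty cyclic interval, so its region is nonempty and connected. The same is clear for the two trivial words.

Finally, let $\theta=\theta_z$. Then~\eqref{dihedral} gives $f_{\rho e}(\omega+2\pi/n)=f_e(\omega)$ and $f_{2z-e}(-\omega)=-f_e(\omega)$. These are the two required symmetries, and the first shows that the curves are congruent.
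\end{proof}

\section{Sweeping boxes}
\label{boxes}

We will assemble a tour from smaller pieces. Let $U$ be a set of words with a least element $\min U$ and a greatest element $\max U$. A {\em sweep} of $U$ is a sequence of saturated chains of the Boolean algebra, each running from $\min U$ to $\max U$, such that their union is $U$ and the chains containing any given word are consecutive. The reversal $S^r$ of a sweep $S$ is a sweep, and elements of $\Gamma$ carry sweeps to sweeps.

Let $D_1,\ldots,D_k$ be disjoint sequences of distinct positions, and let $B$ be a set disjoint from all of them. The {\em box} with {\em base} $B$ and {\em strands} $D_1,\ldots,D_k$ consists of all unions of $B$ with one prefix of each strand. So a box is a product of chains. Strands of length zero will be discarded. A strand is {\em full} or {\em empty} in a given word if the prefix used is all or none of it, respectively. Concatenating the strands in any order gives a saturated chain from the minimum to the maximum of the box, and we call such chains {\em straight}.

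Our first sweep is a version of the reflected Gray code.

\begin{lem}
\label{gray}
A box has a sweep without jumps which begins at any prescribed straight chain.
\end{lem}

\begin{proof}
Let the chain be $D_1\ldots D_k$ and induct on $k$, the case $k\le1$ being trivial. Take such a sweep $S$ for the first $k-1$ strands and write $D_k=d_1\ldots d_m$. Let {\em layer $t$} consist of the words using the prefix $d_1\ldots d_t$.

First run $S$, keeping $D_k$ at the right end. Then, for $t=1,\ldots,m$, move $d_t$ left past the letters of the other strands, one swap at a time, and run $S^r$ if $t$ is odd or $S$ if $t$ is even.

The first run sweeps layer $0$. For $t\ge1$, the only word of layer $t$ on the initial chain is its maximum. Moving $d_t$ makes the other words of one maximal chain of that layer enter. The following run makes each remaining word of the layer enter once. So we have a sweep.
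\end{proof}

Next we insert other sets into a box. Let $Y$ be a box and let $U$ be a set disjoint from $Y$ which has a sweep. Say that $U$ is
\begin{itemize}
\item {\em attached at the bottom} of $Y$ if $\min U$ covers $\min Y$, and $\max U$ is covered by a word $v\in Y$ in which at most one strand is not full;
\item {\em attached at the top} of $Y$ if $\max U$ is covered by $\max Y$, and $\min U$ covers a word $u\in Y$ in which at most one strand is not empty;
\item {\em fully attached} to $Y$ if $\min U$ covers $\min Y$ and $\max U$ is covered by $\max Y$.
\end{itemize}
The third condition implies the other two. It is the analogue of the chain cover property of~\cite{GKS}, while the first two accommodate pieces which are off center.

\begin{lem}
\label{glue}
Let $Y$ be a box with $k\ge1$ strands. Let $U_1,\ldots,U_m$ be disjoint sets, each attached at the top or the bottom of $Y$. Suppose that all but at most one of them are attached at the same end. Then $Y\cup U_1\cup\cdots\cup U_m$ has a sweep from $\min Y$ to $\max Y$. It is a concatenation of $k$ pieces without jumps and of the given sweeps of the $U_j$, suitably extended. If every $U_j$ is attached at the bottom, then it begins with a straight chain of $Y$.
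\end{lem}

\begin{proof}
Complementing all words takes boxes to boxes and exchanges top with bottom. So we may assume that all the sets are attached at the bottom, except possibly for one set $U^*$ attached at the top by way of a word $u$. Number the strands so that $D_2,\ldots,D_k$ are empty in $u$. For $1\le i\le k$ consider the straight chain
$$
K_i=D_iD_{i+1}\ldots D_kD_1\ldots D_{i-1}.
$$
Then $u\in K_1$. Every strand comes last in some $K_i$. So we can assign each set other than $U^*$ to a chain $K_i$ containing its word $v$.

We decompose $Y$ in the manner of de Bruijn, Tengbergen, and Kruyswijk~\cite{BTK}. For $w\in Y-K_1$ there is a least $i\ge2$ such that $D_i$ is not empty and $D_{i-1}$ is not full. Let $R_i$ be the set of words giving the index $i$. These are the words which use a proper prefix of $D_1\ldots D_{i-1}$, a nonempty prefix of $D_i$, and arbitrary prefixes of the later strands. Thus $R_i$ is a box fully attached to $Y$, and removing both ends from $K_i$ leaves a straight chain of $R_i$. By Lemma~\ref{gray} and reversal, $R_i$ has a sweep without jumps which ends at that chain. Add $\min Y$ and $\max Y$ to each of its chains and call the result $S_i$. Let $S_1$ be the single chain $K_1$.

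Now list $S_1,\ldots,S_k$. Directly after $S_i$ insert the sweeps of the sets assigned to $K_i$, in weakly increasing order of their words $v$. Extend each inserted chain below by $\min Y$, and above by the part of $K_i$ from $v$ upward. If $U^*$ exists, put its sweep before $S_1$. Extend its chains below by the part of $K_1$ up to $u$, and above by $\max Y$.

It remains to check that every word occurs in consecutive chains. The words $\min Y$ and $\max Y$ occur in all of them. A word on none of the $K_i$ occurs in only one of the constituent sweeps. Any other word $y$ lies on exactly one $K_i$. It occurs in a final portion of $S_i$, and then in those sweeps assigned to $K_i$ for which $v\le y$, which are the ones immediately following. It occurs elsewhere only if $i=1$ and $y\le u$. In that case it lies in every chain preceding $S_1$.
\end{proof}

\section{Cores with frozen letters}
\label{cores}

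In this section we prove Theorem~\ref{main}. The {\em pattern} of a nontrivial word $w$ is
$$
\{i\in\bbZ_n\mid w_{i-1}=0\text{ and }w_i=1\}.
$$
It records the adjacent pairs of the Greene--Kleitman matching, read cyclically. The patterns are exactly the nonempty subsets $P\subseteq\bbZ_n$ with no two cyclically consecutive elements. Cutting just before each element of $P$ divides $\bbZ_n$ into $|P|$ {\em blocks}, each of length at least two. Since $n$ is odd, at least one block is {\em odd}, that is, has odd length.

Let $X(P)$ be the set of words with pattern $P$. These are the words which read $1^a0^b$ with $a,b\ge1$ on every block. So $X(P)$ is a box. Its base is $P$, and its strands are the blocks with their first and last positions removed.

The group $\Gamma$ permutes these boxes, with $\theta_z$ sending the pattern $P$ to $2z+1-P$. Call a subset of $\bbZ_n$ {\em palindromic} if it is fixed by a map of this form. For a palindromic pattern the position $z$ is unique, since no nontrivial rotation fixes a pattern. We call $z$ the {\em axis}. The block containing $z$ is reflected onto itself, so it is odd and $z$ is its center. No other odd block is reflected onto itself.

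A fundamental domain can use only half of the box of a palindromic pattern, and this makes it hard to attach anything else to that box. The next two lemmas will let us avoid doing so.

\begin{lem}
\label{cubic}
Let $P\subseteq\bbZ_n$ have $k$ elements, where $2\le k\le n-2$. There are at most three $x\in P$ for which $P-\{x\}$ is palindromic, and at most three $x\notin P$ for which $P\cup\{x\}$ is palindromic.
\end{lem}

\begin{proof}
We compute in the field $\bbZ_n$. Translate $P$ so that its elements sum to zero, and let $S_j=\sum_{y\in P}y^j$. Put $s=1$ if $x$ is added and $s=-1$ if it is removed. If the new set is invariant under $y\mapsto2\mu-y$, then both $y-\mu$ and $(y-\mu)^3$ sum to zero over it. The first condition says that $x-\mu=sk\mu$. Substituting this into the second gives
$$
(k^3-k)\mu^3-3S_2\mu+S_3=0.
$$
Since $k^3-k\neq0$, there are at most three choices for $\mu$. And $\mu$ and $s$ determine $x$.
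\end{proof}

\begin{lem}
\label{parent}
Let $P$ be a pattern with $|P|\ge4$. There is $x\in P$ such that $Q=P-\{x\}$ is not palindromic and every shortest odd block of $Q$ is a shortest odd block of $P$.
\end{lem}

\begin{proof}
Let $k=|P|$ and let $a$ be the least length of an odd block of $P$. Deleting an element merges two adjacent blocks, and if the merged block is odd then it is longer than $a$. So the second requirement holds as long as some block of length $a$ is left unmerged. Note also that if $Q$ is palindromic with only one block of length $a$, then this block contains the axis and so its two neighbors have equal length. There are three cases.

Suppose $P$ has only one block of length $a$, and list the lengths cyclically as $(a,c_2,\ldots,c_k)$. Merging the second and third blocks works unless $c_2+c_3=c_k$. Merging the last two works unless $c_2=c_{k-1}+c_k$. These equations cannot both hold.

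Suppose $P$ has exactly two blocks of length $a$ and they are adjacent, so that the lengths are $(a,a,c_3,\ldots,c_k)$. Merging the second and third blocks works unless $a+c_3=c_k$. Merging the last and the first works unless $c_k+a=c_3$. Again one of the equations fails.

In the remaining case every deletion leaves a block of length $a$. Since $4\le k\le n/2$, Lemma~\ref{cubic} provides a deletion which is not palindromic.
\end{proof}

We now choose one {\em representative} $P$ from each $\Gamma$-orbit of patterns, in order of increasing size. When $|P|\ge2$ we also choose an odd block of $P$, its {\em anchor}, and a representative contained in $P$, its {\em parent}.
\begin{enumerate}
\item[(1)] The representative of size one is $\{1\}$.
\item[(2)] The representatives of size two are $\{1,m+1\}$ for even $m$ with $2\le m\le n-3$. The anchor is the block $[m+1,n]$ and the parent is $\{1\}$. These patterns are palindromic, with the axis in the anchor.
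\item[(3)] Given a pattern of size three, take as anchor the block containing the axis if it is palindromic, and a shortest odd block otherwise. Rotate the pattern so that the anchor has the form $[m+1,n]$. The result is the representative, and its parent is $\{1,m+1\}$.
\item[(4)] Given a larger pattern, choose a deletion as in Lemma~\ref{parent}. Apply to both patterns an element of $\Gamma$ taking the smaller one to its representative $Q$. The image $P=Q\cup\{x\}$ of the larger one is the representative. Its parent is $Q$ and its anchor is that of $Q$.
\end{enumerate}
Step (4) makes sense. Indeed, $Q$ is not palindromic, so by induction its anchor is a shortest odd block of $Q$. By Lemma~\ref{parent} it is then a shortest odd block of $P$.

Let $P$ be a representative with $|P|\ge2$, and let $p$ be the center of its anchor. The {\em core} of a word in $X(P)$ consists of $P$ together with the following {\em frozen} letters: the letter $w_p$ and, if $P$ is palindromic with axis $z$, the letter $w_z$. We will keep both values of $w_p$ when we can, but only one value $\delta$ of $w_z$. Put $\delta=1$ if $P=Q\cup\{x\}$ comes from step (4) and the block containing $z$ ends at $x-1$. Otherwise put $\delta=0$. For $\ep\in\{0,1\}$ define
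$$
Y(P,\ep)=\{w\in X(P)\mid w_p=\ep,\text{ and $w_z=\delta$ if $P$ is palindromic}\}.
$$
If $z=p$ then $\delta=0$, because in step (4) the anchor is a block of $Q$ and so does not end at $x-1$. In this case $Y(P,1)$ is empty. In all other cases $Y(P,\ep)$ is a box, since freezing a letter merely cuts down one strand.

\begin{lem}
\label{domain}
The sets $Y(P,\ep)$ together contain exactly one word from each $\Gamma$-orbit of words having at least two blocks.
\end{lem}

\begin{proof}
Such an orbit meets $X(P)$ for exactly one representative $P$. If $P$ is not palindromic, it does so in one word. Otherwise it does so in two words $w$ and $\theta_zw$, and these differ in position $z$.
\end{proof}

\begin{lem}
\label{attach}
Let $P$ be a representative with $|P|\ge3$ and parent $Q$. Suppose $Y(P,\ep)$ is nonempty and let $Y=\{w\in X(Q)\mid w_p=\ep\}$. Then $Y(P,\ep)$ is attached at the top or the bottom of $Y$. It is fully attached unless $P$ is palindromic with axis $z\neq p$.
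\end{lem}

\begin{proof}
Write $P=Q\cup\{x\}$. Then $x$ splits a block $M$ of $Q$ into blocks $M_1$ and $M_2$, where $M_2$ begins at $x$. The block $M$ is not the anchor. So the box $Y'=\{w\in X(P)\mid w_p=\ep\}$ satisfies
$$
\min Y'=\min Y\cup\{x\}\quad\text{and}\quad\max Y'=\max Y-\{x-1\}.
$$
Thus $Y'$ is fully attached to $Y$. This finishes the proof unless $P$ is palindromic with $z\neq p$. In that case let the block containing $z$ have length $2r+1$.

If $\delta=0$ then this block is not $M_1$. The minimum of $Y(P,\ep)$ is $\min Y'$. Its maximum is obtained from $\max Y'$ by writing $1^r0^{r+1}$ on the block of $z$. Adding $x-1$ to this word gives a word of $Y$ in which only the strand containing $z$ is not full. So we have attachment at the bottom.

If $\delta=1$ then the block of $z$ is $M_1$. The maximum of $Y(P,\ep)$ is $\max Y'$. Its minimum is obtained from $\min Y'$ by writing $1^{r+1}0^r$ on $M_1$. Removing $x$ gives a word of $Y$ in which only the strand of $M$ is not empty. So we have attachment at the top.
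\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Call $P$ a {\em child} of its parent. For representatives $Q$ with $|Q|\ge3$, define recursively
$$
U(Q,\ep)=Y(Q,\ep)\cup\bigcup_{P\text{ a child of }Q}U(P,\ep).
$$
We claim that if this set is nonempty, then it has a sweep from $\min Y(Q,\ep)$ to $\max Y(Q,\ep)$. Use downward induction on $|Q|$. If $Q$ has no children, apply Lemma~\ref{gray}. Otherwise $Q$ is not palindromic, so $Y(Q,\ep)$ is the box $Y$ of Lemma~\ref{attach}. By that lemma and induction, each nonempty $U(P,\ep)$ is attached to it. By Lemma~\ref{cubic} at most three children are palindromic, so at most three of these sets fail to be fully attached. Hence all but at most one are attached at the same end, and Lemma~\ref{glue} proves the claim.

Next let $Q=\{1,m+1\}$ be a representative of size two, with $p$ the center of its anchor. Put
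$$
U(Q)=Y(Q,0)\cup\bigcup_{P\text{ a child of }Q}\bigl(U(P,0)\cup\theta_pU(P,1)\bigr).
$$
A palindromic child of $Q$ has axis $p$. So by Lemma~\ref{attach}, each nonempty $U(P,\ep)$ is fully attached to the half of $X(Q)$ with $w_p=\ep$. The map $\theta_p$ exchanges these two halves and preserves full attachment. Thus every nonempty set in the large union is fully attached to $Y(Q,0)$. The sets are disjoint by Lemma~\ref{domain}, and so Lemma~\ref{glue} gives a sweep of $U(Q)$.

Write $n-m=2r+1$. The minimum $\{1,m+1\}$ of $U(Q)$ covers $\{1\}$. Its maximum $1^{m-1}01^r0^{r+1}$ is covered by $1^{m+r}0^{r+1}$. So every $U(Q)$ is attached at the bottom of $X(\{1\})$, which is a box with one strand. Apply Lemma~\ref{glue} once more and add the trivial words to each chain. We obtain a sweep
$$
C_0,C_1,\ldots,C_t
$$
consisting of maximal chains, with $C_0=12\ldots n$. The chain $C_0$ contains one word from each rotation class of words with one block. By Lemma~\ref{domain}, the words of the sweep which are not on $C_0$ represent each $\Gamma$-orbit of the remaining nontrivial words exactly once.

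The half-turn $\theta=\theta_{(n+1)/2}$ fixes the chain $C_0$. Since $\Gamma$ acts freely, each of those orbits consists of two rotation classes which are exchanged by $\theta$. It follows that
$$
\theta C_t,\ldots,\theta C_1,\ C_0,\ C_1,\ldots,C_t
$$
is a sweep containing exactly one word from each nontrivial rotation class. Let $\rho$ be a nontrivial rotation, and concatenate the images of this sweep under $1,\rho,\ldots,\rho^{n-1}$. Every nontrivial word now enters exactly once, so we have a tour. It is dihedral because $\theta\rho^j=\rho^{-j}\theta$. Lemma~\ref{draw} gives the diagram.

It remains to count intersection points. The number of patterns is one less than the $n$th Lucas number, and so is less than $\phi^n$. Each $X(P)$ is the union of at most four images under $\Gamma$ of the boxes we have used. Each such box has at most $n/2$ strands, and so accounts for at most $n/2$ pieces without jumps. Thus the tour has at most $2n\phi^n$ jumps, and they contribute at most $n^2\phi^n$ intersection points. At most $n-1$ words enter at each jump. So the number of swaps is at least
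$$
2^n-2-2n(n-1)\phi^n\ge2^n-2n^2\phi^n,
$$
and each gives a simple crossing.
\end{proof}

To illustrate, let $n=7$. The representatives are $\{1\}$, $\{1,3\}$, $\{1,5\}$, and $\{1,3,5\}$. The nonempty boxes $Y(P,\ep)$ are
$$
\{1010000,\ 1011000\},\qquad\{1000100,\ 1100100,\ 1110100\},\qquad\{1010100\}.
$$
The chains $C_0,\ldots,C_t$ are $1234567$, $1342567$, $1523467$, and $1532467$.

\section{Eleven and thirteen curves}
\label{small}

To prove Theorem~\ref{simple} we need dihedral tours with no jumps at all. We use a coarser core, which has fewer and larger classes. Call $00$, $10$, and $11$ {\em pairs}, and call $100$ and $110$ {\em triples}.

\begin{lem}
\label{parse}
Every nontrivial word, read cyclically, can be cut into pairs and triples in exactly one way.
\end{lem}

\begin{proof}
No pair or triple contains $01$, so each block $1^a0^b$ is cut separately. At most one piece of the block contains both a one and a zero. Parity forces this piece to be $10$ if $a$ and $b$ are both odd, $100$ if only $a$ is odd, $110$ if only $b$ is odd, and absent otherwise. The rest of the block is cut into copies of $11$ and $00$.
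\end{proof}

For $n=11$ or $13$, a nontrivial word has one or three triples. We will sweep the words with one triple and then insert the others by the following move. Its shortest instance is a lens insertion of the kind used in~\cite{dzo}.

\begin{lem}
\label{insert}
Suppose a sequence of swaps passes between the permutations $\alpha\,uabv\,z\,\beta$ and $\alpha\,z\,uabv\,\beta$ by moving $z$. Here $a,b,z$ are letters and $\alpha,\beta,u,v$ are possibly empty sequences. Let $E$ be the set of words consisting of $\alpha$, $b$, and a prefix of $uv$, with or without $z$. The swaps can be replaced by others having the same ends, so that the multisets of entering and of leaving words each increase by exactly $E$.
\end{lem}

\begin{proof}
By reversal we may assume that $z$ moves left. Use instead
$$
\alpha\,uabv\,z\,\beta\ \to\ \alpha\,buva\,z\,\beta\ \to\ \alpha\,z\,buva\,\beta\ \to\ \alpha\,z\,uabv\,\beta.
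$$
In the first stage $b$ moves left and then $a$ moves right, and the words of $E$ without $z$ enter. In the second stage $z$ moves left, and the words of $E$ with $z$ enter, as does $\alpha\cup\{z\}$. The third stage undoes the first. The words entering there consist of $\alpha$, $z$, and a nonempty proper prefix of $uabv$. These, together with $\alpha\cup\{z\}$, are the words which entered originally. The claim about leaving words follows because the ends are unchanged.
\end{proof}

We call this {\em inserting at $ab$ while $z$ passes $uabv$}.

We will also need two sweeps of the box with strands $12$, $34$, and $56$. In each numbered step one letter moves, one swap at a time.
\begin{align*}
S:\quad&123456\xrightarrow{1}512346\xrightarrow{2}561234\xrightarrow{3}356124\xrightarrow{4}315624\\
&\qquad\xrightarrow{5}341562\xrightarrow{6}345612,\\
G:\quad&123456\xrightarrow{1}125346\xrightarrow{2}125634\xrightarrow{3}156342\xrightarrow{4}153462\\
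&\qquad\xrightarrow{5}134562\xrightarrow{6}345612\xrightarrow{7}534612\xrightarrow{8}563412.
\end{align*}
To verify $S$, record a word by the number of ones in each strand. The first chain is $000$, $100$, $200$, $210$, $220$, $221$, $222$, and the other twenty words enter as follows.
$$
\begin{array}{c|l@{\qquad}c|l}
\text{step}&\text{words}&\text{step}&\text{words}\\ \hline
1&211,\ 201,\ 101,\ 001&4&111,\ 110\\
2&212,\ 202,\ 102,\ 002&5&122,\ 121,\ 120,\ 020\\
3&112,\ 012,\ 011,\ 010&6&021,\ 022
\end{array}
$$

The proof of Lemma~\ref{gray} works just as well with a different sweep in each layer, provided each begins where the previous one ends. So three such sweeps of a box can be {\em stacked} along a new strand $ab$. The layers are visited in the order $00,10,11$ while $ab$ travels from the right end to the left. By reversal, we can also visit them in the order $11,10,00$ while $ab$ travels from left to right. In particular $G$ is a sweep, being a stack of the second kind along $12$.

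\begin{proof}[Proof of Theorem~\ref{simple}]
Write $n=2j+3$. Let $K$ be the box of all words consisting of $j$ pairs followed by $100$. Its base is $\{n-2\}$ and its strands are $(1,2),\ldots,(2j-1,2j)$. The half-turn $\theta_{n-1}$ takes pairs to pairs and changes the final $100$ to $110$. So $K$ contains one word from each $\Gamma$-orbit of words with one triple.

We first describe a sweep of $K$ without jumps from $1,2,\ldots,2j$ to
$$
\tau=2j-1,2j,\ \ldots,\ 3,4,\ 1,2,
$$
together with some insertions at different steps. Below, $\mu$ and $\nu$ range over all pairs and $x,y$ range over $\{0,1\}$.

For $n=11$, stack $S,S^r,G$ along the strand $(7,8)$ in the order $00,10,11$. Steps of $S^r$ keep the numbers they have in $S$.
\begin{enumerate}
\item[(a)] In step 1 of each layer, insert at $34$ while $5$ passes $34$. This adds the words $110\,1y0\,\mu\,100$.
\item[(b)] In step 5 of the layer $00$, insert at $56$ while $4$ passes $1562$. This adds the words $\mu\,1x0\,100\,100$.
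\end{enumerate}

For $n=13$, first add $2$ to every letter of $S$ and $G$. Stack $S,S^r,S$ along $(1,2)$ in the order $11,10,00$ to get a sweep $T$. Stack $S,S^r,G$ in the same way to get $T'$. Then stack $T,T^r,T'$ along $(9,10)$ in the order $00,10,11$. There are nine layers, indexed by $w_1w_2$ and $w_9w_{10}$. Each carries $S$ or $S^r$, except that the layer with $w_1w_2=00$ and $w_9w_{10}=11$ carries $G$.
\begin{enumerate}
\item[(a)] In step 3 of each layer with $w_1w_2=11$, insert at $34$ while $5$ passes $7834$. This adds the words $110\,1y0\,\mu\,\nu\,100$.
\item[(b)] In step 5 of each layer with $w_9w_{10}=00$, insert at $78$ while $6$ passes $3784$. This adds the words $\mu\,\nu\,1x0\,100\,100$.
\item[(c)] In step 1 of each copy of $S$ or $S^r$, insert at $56$ while $7$ passes $456$. In steps 1 and 5 of $G$, insert at $56$ while $7$ passes $56$. This adds the words $\mu\,1x0\,1y0\,\nu\,100$.
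\end{enumerate}

In either case let $E$ be the set of added words. We claim that $E$ contains one word from each $\Gamma$-orbit of words with three triples. Suppose first that the triples are cyclically consecutive, with middle letters $(a,b,c)$. The half-turn about the center of the second triple changes these to $(1-c,1-b,1-a)$, and permutes the possible choices for the pairs. So each orbit contains exactly one rotation class with $b=0$. The words in (b) give those of type $(x,0,0)$. The words in (a) have type $(0,1,y)$, so their images give those of type $(1-y,0,1)$. If the triples are not consecutive, then $n=13$ and one triple is separated from the other two by a pair on each side. The half-turn about its center changes its middle letter, so (c) gives one word from each such orbit. This proves the claim.

Make all the chains maximal by writing $n-2$ at the left and $n-1,n$ at the right of each permutation. Extend the sequence at its beginning so that it starts from
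$$
\Pi=n-2,\ 1,\ldots,j,\ n-1,\ j+1,\ldots,2j,\ n,
$$
with $n-1$ first moving right by $j$ places. Extend it at its end by moving $n-2$ right by $j+1$ places. The last chain $\Pi'$ is then the sequence $\tau,n-1,n$ with $n-2$ placed in the middle. Call the whole sequence $H$. Reversing and reflecting these two permutations shows that $\theta=\theta_{n-1}$ fixes $\Pi$ and that $\theta'=\theta_{n-2}$ fixes $\Pi'$.

Write $\Pi[a,b]$ for the words of $\Pi$ with ranks from $a$ to $b$. As multisets, the words entering and leaving during $H$ are, respectively,
\begin{align*}
&K+E-\Pi[1,j+1]+\Pi'[1,j+1],\\
&K+E+\Pi[j+2,n-2]-\Pi'[j+2,n-2].
\end{align*}
Follow $H$ by the reversal of $\theta'H$. The words entering in this second half are the images under $\theta'$ of the words leaving in the first. Up to rotation, they are
$$
\theta'K+\theta'E+\Pi[2,j+1]-\Pi'[2,j+1].
$$
All words of rank one are rotations of each other. So, up to rotation, the words entering in the two halves together are $K+E+\theta'K+\theta'E$. This is one word from each nontrivial rotation class.

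The second half ends at $\theta'\Pi=\rho\Pi$, where $\rho=\theta'\theta$ is a nontrivial rotation. Concatenating the images of the two halves under $1,\rho,\ldots,\rho^{n-1}$ therefore gives a tour with no jumps. Let $C_0=\Pi$ and let $H$ have $t$ steps. Then $C_{i+2t}=\rho C_i$ and $C_{2t-i}=\theta'C_i$ for all $i$, and so $C_{-i}=\rho^{-1}\theta'C_i=\theta C_i$. Thus the tour is dihedral, and Lemma~\ref{draw} completes the proof.
\end{proof}

\section{Two further questions}

We close with two questions which our constructions do not answer.

\medskip

{\bf 1. Removing the jumps.} Theorems~\ref{main} and~\ref{simple} suggest a common strengthening.

\begin{conj}
For every prime $n$ there is a simple polar symmetric $n$-Venn diagram with convex curves.
\end{conj}

Lemma~\ref{parse} holds for all $n$, and fixing the positions of the triples partitions the nontrivial words into large boxes which are permuted by $\Gamma$. But every insertion in Section~\ref{small} creates two adjacent triples. Starting at $n=17$ there are words with three triples, no two of them adjacent, and some other way of reaching these is needed.

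\medskip

{\bf 2. Antipodal symmetry.} One can replace the half-turn by the antipodal map of the sphere, acting on words by complementation. Is there, for every odd prime $n$, a symmetric $n$-Venn diagram with this extra symmetry? Lemma~\ref{draw} adapts easily. The difficulty is that complementation turns each factor $01$ into $10$, and so does not permute the boxes $X(P)$. The first task would be to find a core which it does respect.

\begin{thebibliography}{99}

\bibitem{BTK} N. G. de Bruijn, C. Tengbergen, and D. Kruyswijk. On the set of divisors of a number. {\em Nieuw Arch. Wiskd.} 23 (1951), 191--193.

\bibitem{BGR} B. Bultena, B. Gr\"unbaum, and F. Ruskey. Convex drawings of intersecting families of simple closed curves. In {\em Proceedings of the 11th Canadian Conference on Computational Geometry}, 1999.

\bibitem{dzo} C. Dzoba. Simple symmetric Venn diagrams with 17, 19 and 23 curves. arXiv:2609.26546, 2026.

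\bibitem{edw} A. W. F. Edwards. Seven-set Venn diagrams with rotational and polar symmetry. {\em Combin. Probab. Comput.} 7 (1998), 149--152.

\bibitem{gan} E. R. Gansner. On the lattice of order ideals of an up-down poset. {\em Discrete Math.} 39 (1982), 113--122.

\bibitem{GK} C. Greene and D. J. Kleitman. Strong versions of Sperner's theorem. {\em J. Combin. Theory Ser. A} 20 (1976), 80--88.

\bibitem{GKS} J. Griggs, C. E. Killian, and C. D. Savage. Venn diagrams and symmetric chain decompositions in the Boolean lattice. {\em Electron. J. Combin.} 11 (2004), R2.

\bibitem{gru} B. Gr\"unbaum. Venn diagrams and independent families of sets. {\em Math. Mag.} 48 (1975), 12--23.

\bibitem{hen} D. W. Henderson. Venn diagrams for more than four classes. {\em Amer. Math. Monthly} 70 (1963), 424--426.

\bibitem{KRSW} C. E. Killian, F. Ruskey, C. D. Savage, and M. Weston. Half-simple symmetric Venn diagrams. {\em Electron. J. Combin.} 11 (2004), R86.

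\bibitem{MR12} K. Mamakani and F. Ruskey. A new rose: the first simple symmetric 11-Venn diagram. arXiv:1207.6452, 2012.

\bibitem{MR14} K. Mamakani and F. Ruskey. New roses: simple symmetric Venn diagrams with 11 and 13 curves. {\em Discrete Comput. Geom.} 52 (2014), 71--87.

\bibitem{MSS} T. McConville, B. E. Sagan, and C. Smyth. On a rank-unimodality conjecture of Morier-Genoud and Ovsienko. {\em Discrete Math.} 344 (2021), 112483.

\bibitem{RW} F. Ruskey and M. Weston. A survey of Venn diagrams. {\em Electron. J. Combin.}, Dynamic Survey DS5, June 2005 edition.

\bibitem{RW11} F. Ruskey and M. Weston. Spherical Venn diagrams with involutory isometries. {\em Electron. J. Combin.} 18 (2011), P191.

\bibitem{WW} S. Wagon and P. Webb. Venn symmetry and prime numbers: a seductive proof revisited. {\em Amer. Math. Monthly} 115 (2008), 645--648.

\end{thebibliography}

\end{document}
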